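# Sharp rates for minimum Hellinger distance estimation of mixing measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mixing measure of a finite mixture of unknown order can be estimated robustly by minimizing the Hellinger distance between the smoothed model and the smoothed data. Ho, Nguyen and Ritov obtained the rate $n^{-1/2}$ for a fixed bandwidth and a compact parameter space, under a tail condition on the true kernel. We determine the exact rate for fixed and vanishing bandwidths with $n\sigma_n^d\to\infty$, without compactness. For location-scale Gaussian mixtures it is $n^{-1/2}$ if and only if $n\sigma_n^{2d}\gtrsim(\log n)^{d+2}$. For Cauchy mixtures no vanishing bandwidth gives this rate. We then construct a recentred estimator that is robust and root-$n$ consistent over the whole range, with no tail condition, and efficient whenever $\sigma_n\to0$. For misspecified kernels we remove the tail condition on the true distribution, show that no estimator can dispense with one on the fitted kernel, and obtain the optimal Gaussian rate when the target has infinite support.

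## 1 Introduction

Finite mixtures describe a population made of several homogeneous groups. The observations $X_1,\dots,X_n\in\mathbb R^d$ are i.i.d. with density
$$p_{G_0,f_0}(x)=\int f_0(x|\theta)\,dG_0(\theta),\qquad G_0=\sum_{i=1}^{k_0}p_i^0\delta_{\theta_i^0}.$$
The aim is to recover $G_0$, including $k_0$. The kernel $f$ used for fitting may differ from $f_0$.

When $f=f_0$, several minimum distance methods attain the pointwise rate $n^{-1/2}$ with $k_0$ unknown (Heinrich and Kahn, 2018; Wei, Mukherjee and Nguyen, 2023). Lecestre (2023) gives bounds for $\rho$-estimators that tolerate Hellinger contamination, with logarithmic factors. For misspecified kernels, Guha, Ho and Nguyen (2021) study posterior contraction to a Kullback–Leibler projection.

The appeal of minimum Hellinger distance estimation is that it can be both robust and efficient (Beran, 1977). Building on Woo and Sriram (2006), Ho, Nguyen and Ritov (2020), henceforth HNR, combined it with order selection. They smooth both the model and the data, as in Basu and Lindsay (1994). Their Theorems 3.1 and 3.2 (we follow the 2017 arXiv version) give the rate $n^{-1/2}$ in the well-specified and misspecified settings. Both require
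$$\Psi:=\int\frac{K_{\sigma_0}^2*p_{G_0,f_0}}{K_{\sigma_0}*p_{G_0,f_0}}\,dx<\infty,\tag{P.2}$$
where $K_{\sigma_0}$ is the smoothing kernel. HNR leave open the rates for a vanishing bandwidth, for a noncompact parameter space, and for a misspecified target with infinitely many atoms.

The general theory of these estimators does not settle the bandwidth question. Tamura and Boos (1986) observed that their bias can exceed $n^{-1/2}$ in several dimensions. Hooker (2016) described a similar bias and showed empirically that the bootstrap reduces it. The available efficiency theorems give sufficient conditions, which typically include $n\sigma_n^{2d}\to\infty$ and restrictions on the support or tails; see Kepplinger and Vidyashankar (2025) for a recent version. Li and Vidyashankar (2025) treat mixtures of unknown order by sample splitting.

One would like root-$n$ consistency whenever $n\sigma_n^d\to\infty$, with no tail condition. We show that this is false for the HNR estimator, true for a recentred version, and false for every estimator under misspecification.

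- **(i)** In the well-specified setting, the error of the HNR estimator has exact order $n^{-1/2}+|b_n|$ for an explicit bias $b_n$ (Theorem 3.1). This gives necessary and sufficient bandwidth conditions for Gaussian and Student mixtures (Corollary 3.1).
- **(ii)** The recentred estimator attains $n^{-1/2}$ over the whole range, under first order smoothness alone. It is efficient if $\sigma_n\to0$, and Hellinger contamination of size $\delta_n$ adds only $O_p(\delta_n)$ (Theorem 4.1).
- **(iii)** In the misspecified setting with a finitely supported target, a light-tailed fitted kernel gives $n^{-1/2}$ whatever the tails of the data. For Student kernels with $\nu<d$ degrees of freedom the rate is $n^{-\nu/(2d)}$, and no estimator improves the exponent (Theorems 3.2 and 3.3).
- **(iv)** For a Gaussian location kernel and an arbitrary target, the HNR estimator attains $\log\log n/\log n$ (Theorem 3.4).

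Only (iv) assumes a compact parameter space.

**Paper organization.** Section 2 contains the estimator and the basic inequalities. Section 3 gives its rates, and Section 4 treats the recentred estimator. Section 5 lists what remains open. The key results are proved in Section 6 and the others in the appendices.

**Notation.** We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^d)$. The squared Hellinger distance is $h^2(p,q)=\frac12\|\sqrt p-\sqrt q\|^2=1-\langle\sqrt p,\sqrt q\rangle$, and $W_1$ is the Wasserstein distance. The set of probability measures on $\Theta\subset\mathbb R^{d_1}$ with at most $k$ support points is $\mathcal O_k$. We write $Y_n\asymp_p c_n$ if $Y_n/c_n$ and $c_n/Y_n$ are both $O_p(1)$. Constants $c,C>0$ do not depend on $n$, and $0/0=0$.

## 2 Background

Throughout, $K$ is a bounded density whose Fourier transform is nonzero almost everywhere. We put $K_\sigma=\sigma^{-d}K(\cdot/\sigma)$, and convolution with $K_0$ is the identity. Let $P$ be the law of the data and $P_n$ the empirical measure. For bandwidths $\sigma_0>0$ and $\sigma_1\ge0$, define
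$$\hat q=P_n*K_{\sigma_0},\qquad q=P*K_{\sigma_0},\qquad q_G=p_{G,f}*K_{\sigma_1},\qquad q_\theta=q_{\delta_\theta}.$$

**Algorithm 1 (HNR).** Fix a threshold $a_n>0$, which HNR write as $C_nn^{-1/2}$.

- Step 1: For $m\ge1$, let $D_m=\inf_{G\in\mathcal O_m}h(q_G,\hat q)$.
- Step 2: Let $\widehat m_n=\min\{m:D_m-D_{m+1}\le a_n\}$.
- Step 3: Take a measurable $\widehat G_n\in\mathcal O_{\widehat m_n}$ with $h^2(q_{\widehat G_n},\hat q)\le D_{\widehat m_n}^2+n^{-2}$.

The tolerance $n^{-2}$ allows for infima that are not attained.

Our analysis centres $\sqrt{\hat q}$ at its mean. Put
$$\mu_P(x)=E_P\sqrt{\hat q(x)},\qquad e_n(x)=E_P\big(\sqrt{\hat q(x)}-\sqrt{q(x)}\big)^2,\qquad \lambda_n=\frac{\|K\|_\infty}{n\sigma_0^d}.$$
We write $\mu_G$ for $\mu_P$ when $P$ has density $p_{G,f}$.

**Lemma 2.1.** *The following hold for all $P$, $n$, $\sigma_0$ and $g\in L^2$.*

*(a) $0\le\mu_P\le\sqrt q$, and $e_n=2\sqrt q(\sqrt q-\mu_P)\le\min(2q,\lambda_n)$.*

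*(b) For each integer $j\ge1$ there is a universal constant $c_j$ such that*
$$E\langle g,\sqrt{\hat q}-\mu_P\rangle^{2j}\le c_j\|g\|^{2j}n^{-j}.$$

*(c) $\displaystyle\operatorname{Var}\int g\Big(\sqrt{\hat q}-\frac{\hat q}{2\sqrt q}\Big)\le\frac9{4n}\int_{q>0}g^2\min(1,\lambda_n/q)$.*

*(d) Let $P'$ be another law, $q'=P'*K_{\sigma_0}$ and $u=(\sqrt{dP'}-\sqrt{dP})^2*K_{\sigma_0}$. Then $|\mu_{P'}-\mu_P|\le\pi\sqrt u$, so that $\|\mu_{P'}-\mu_P\|\le\pi\sqrt2\,h(P,P')$. Where $q,q'>0$,*
$$\big|\mu_{P'}-\mu_P-(\sqrt{q'}-\sqrt q)\big|\le5\sqrt{u\lambda_n/\min(q,q')}.$$

The proof uses the Efron–Stein inequality, a standard tool for kernel estimators (Devroye, 1991). The useful feature of (b) is that it depends on neither $P$ nor the bandwidth.

The next lemma shows that Algorithm 1 cannot stop much too early. It quantifies an argument of Leroux (1992) used by HNR, in the spirit of the greedy bounds of Li and Barron (2000).

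**Lemma 2.2.** *Let $H$ be a probability measure on $\Theta$. Suppose that $q_\theta\le F$ for $H$-almost every $\theta$, and let $V=\int F<\infty$. Then*
$$h^2(q_{\widehat G_n},\hat q)\le h^2(q_H,\hat q)+2(Va_n)^{1/3}+n^{-2}.$$

To prevent late stopping, we use the following condition.

**(T)** $a_n\to0$ and $h(\hat q,q)/a_n\to0$ in probability.

HNR state order consistency for smaller thresholds too. Their proof shows that $D_{k_0}-D_{k_0+1}\to0$ without comparing this difference with $a_n$, so we do not rely on that statement.

Under (P.2) with a fixed bandwidth, $\int e_n\le\Psi/n$. Then (T) holds whenever $a_n\to0$ and $\sqrt n\,a_n\to\infty$, which includes their BIC choice $a_n\asymp\sqrt{\log n/n}$. In general, the threshold can be read off the data.

**Proposition 2.1.** *Suppose $\int\min(q,\lambda_n)\to0$. Let $\hat q'$ and $\hat q''$ be the kernel estimators with bandwidth $\sigma_0$ built from the two halves of the sample. Then $a_n=h(\hat q',\hat q'')^{1/2}+1/\log n$ satisfies (T), with almost sure convergence.*

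The hypothesis holds for every $P$ when $\sigma_0$ is fixed. It also holds for every $P$ with a density under condition (B) below, since $q$ then converges in $L^1$.

## 3 Minimum Hellinger distance estimator

### 3.1 Well-specified kernel setting

Let $f=f_0$, $p=p_{G_0,f_0}$ and $\sigma_0=\sigma_1=\sigma_n$. We use the following conditions.

- **(B)** $\sigma_n\to\sigma\in[0,\infty)$ and $n\sigma_n^d\to\infty$.
- **(A.1)** If $H_j\in\mathcal O_{k_0}$ and $p_{H_j,f_0}\to p$ weakly as probability measures, then $W_1(H_j,G_0)\to0$.
- **(A.2)** The atoms of $G_0$ are interior to $\Theta$. The map $\theta\mapsto\sqrt{f_0(\cdot|\theta)}\in L^2$ is Lipschitz near each atom, and the family is differentiable in quadratic mean at each atom. The Fisher information of the mixture at $G_0$ is nonsingular.
- **(A.3)** For $\theta$ near each atom, $f_0$ is positive and $C^2$ in $\theta$, the functions $f_0,\partial_\theta f_0,\partial_\theta^2f_0$ are bounded, and $\int(|\partial_\theta^2f_0|^2/f_0+|\partial_\theta f_0|^4/f_0^3)\,dx$ is bounded.

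Condition (A.1) holds if $\Theta$ is compact, the kernel is weakly continuous in $\theta$, and finite mixtures are identifiable. It also holds for identifiable location-scale mixtures on all of $\mathbb R^d\times(0,\infty)$; see Appendix A.

Let $\ell=k_0(d_1+1)-1$. For small $t\in\mathbb R^\ell$, let $G_t$ be the measure obtained by adding $t$ to $(p_1^0,\dots,p_{k_0-1}^0,\theta_1^0,\dots,\theta_{k_0}^0)$. Every element of $\mathcal O_{k_0}$ close to $G_0$ has this form, and $W_1(G_t,G_0)\asymp|t|$. We write $\widehat G_n=G_{\hat t_n}$ when this applies.

Under (A.2), $t\mapsto\sqrt{p_{G_t,f_0}}$ is Lipschitz near $0$ and has an $L^2$ derivative $\frac12s\sqrt p$ at $0$, where $s$ is the score. Indeed, both properties hold for the joint law of the component label and the observation, and both survive discarding the label (for differentiability, see Le Cam and Yang, 1988). Define
$$s_\sigma=\frac{(sp)*K_\sigma}{p*K_\sigma},\qquad g_\sigma=\tfrac12s_\sigma\sqrt{p*K_\sigma},\qquad I_\sigma=4\int g_\sigma g_\sigma^\top,$$
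$$\psi_\sigma(y)=\int s_\sigma(y+\sigma z)K(z)\,dz,\qquad S_n=\frac1n\sum_{i=1}^n\psi_\sigma(X_i),\qquad b_n=\int s_{\sigma_n}e_n .$$
Thus $\psi_0=s$, and $I_0$ is the Fisher information.

**Theorem 3.1.** *Assume (B), (T) and (A.1).*

*(i) $\widehat m_n\to k_0$ and $W_1(\widehat G_n,G_0)\to0$ in probability. Both hold almost surely if (T) does.*

*(ii) If (A.2) and (A.3) also hold, then*
$$\hat t_n=I_\sigma^{-1}(S_n-b_n)+o_p(n^{-1/2}+|b_n|),\qquad W_1(\widehat G_n,G_0)\asymp_p n^{-1/2}+|b_n|.$$
*When $\sigma=0$, $\sqrt n\,\hat t_n$ converges in law to $N(0,I_0^{-1})$ if and only if $\sqrt n\,b_n\to0$.*

**Corollary 3.1.** *Let $K$ be standard Gaussian and $f_0(x|\xi,\tau)=\tau^{-d}\varphi((x-\xi)/\tau)$, with $\Theta=\mathbb R^d\times(0,\infty)$. Assume (B) and (T), and let $G_0$ be any finitely supported mixing measure.*

*(i) If $\varphi$ is standard Gaussian, then*
$$W_1(\widehat G_n,G_0)\asymp_p n^{-1/2}+\frac{\{\log(n\sigma_n^d)\}^{1+d/2}}{n\sigma_n^d}.$$
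*The rate is $n^{-1/2}$ if and only if $n\sigma_n^{2d}\gtrsim(\log n)^{d+2}$.*

*(ii) If $\varphi(x)\propto(1+|x|^2/\nu)^{-(\nu+d)/2}$ is the Student density with $\nu>0$, then*
$$W_1(\widehat G_n,G_0)\asymp_p n^{-1/2}+(n\sigma_n^d)^{-\nu/(\nu+d)}.$$
*The rate is $n^{-1/2}$ if and only if $\sigma_n^d\gtrsim n^{(d-\nu)/(2\nu)}$.*

**Remarks.**

(i) For univariate Cauchy mixtures, every fixed bandwidth gives $n^{-1/2}$ and no vanishing bandwidth does. For $\nu<d$, fixed bandwidths fail too. So (P.2) cannot simply be deleted from HNR's theorem.

(ii) Lemma 2.1(a) gives $b_n=4\langle g_{\sigma_n},\sqrt q-\mu_P\rangle$, so $|b_n|\lesssim(\int e_n)^{1/2}\le\sqrt{\Psi/n}$. This recovers HNR's rate.

(iii) By the Cauchy–Schwarz and Jensen inequalities, $\Psi\ge\|K_{\sigma_n}\|^2(\int\sqrt p)^2$. Hence $\Psi$ diverges as $\sigma_n\to0$. It is also infinite for Cauchy mixtures whatever $K$ is, contrary to a remark in HNR.

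(iv) Suppose $g_\sigma\in L^1$ for every $\sigma>0$. Since $|b_n|\le\int|s_{\sigma_n}|\min(2q,\lambda_n)$, dominated convergence gives $\sqrt n\,b_n\to0$ for each fixed bandwidth. A diagonal argument then gives a vanishing bandwidth for which Algorithm 1 is efficient.

### 3.2 Misspecified kernel setting

Now $P$ is any probability measure, the bandwidths are fixed, and $K>0$ everywhere. Let $G_*$ minimize $h(q_G,q)$ over all probability measures on $\Theta$, and let $k_*$ be the size of its support. A minimizer among discrete measures, as in HNR, has this property, because every $q_G$ is an $L^1$ limit of finite mixtures. Put
$$q_*=q_{G_*},\qquad\mathcal R(G)=h^2(q_G,q)-h^2(q_*,q).$$

#### 3.2.1 Finite $k_*$

Let $\theta_i^*$ be the atoms of $G_*$. They may lie on the boundary of $\Theta$, provided the kernel is defined in a neighbourhood of each. We assume the following.

- **(N.1)** Condition (A.1) holds for $(f,G_*)$. For almost every $x$, $q_\theta(x)$ is differentiable at each $\theta_i^*$. The functions $q_{\theta_i^*}$ and their first partial derivatives in $\theta$ are linearly independent.
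- **(N.2)** For some $J\in L^2$, we have $\sqrt{q_{\theta_i^*}}\le J$ and $|\sqrt{q_\theta}-\sqrt{q_{\theta_i^*}}|\le J\,|\theta-\theta_i^*|$ for $\theta$ near $\theta_i^*$.

**Theorem 3.2.** *Assume $k_*<\infty$, (N.1), (N.2) and (T). Then $\widehat m_n\to k_*$ in probability, and almost surely if (T) holds almost surely. Moreover $W_1(\widehat G_n,G_*)=O_p(\varepsilon_n)$, where*
$$\varepsilon_n=\inf_{R>0}\Big\{n^{-1/2}\int_{|x|\le R}J+\Big(\int_{|x|>R}J^2\Big)^{1/2}\Big\}.$$
*In particular, the rate is $n^{-1/2}$ if $J\in L^1$.*

*If $q_*\ne q$ and all $q_\theta$ are bounded by a function $F$ with $\int\sqrt F<\infty$, then (T) may be replaced by $a_n\to0$ and $\sqrt n\,a_n\to\infty$ in the statements in probability.*

Condition (N.2) takes the place of HNR's conditions (M.2) and (M.3) on the fitted kernel. Nothing takes the place of (P.2).

Suppose $K$ is Gaussian. For a Gaussian location-scale kernel we can take $J=Ce^{-c|x|^2}$. For a Student kernel we can take $J=C(1+|x|)^{-(d+\nu)/2}$, and $R=n^{1/d}$ gives
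$$\varepsilon_n\lesssim n^{-1/2}\quad(\nu>d),\qquad\varepsilon_n\lesssim n^{-1/2}\log n\quad(\nu=d),\qquad\varepsilon_n\lesssim n^{-\nu/(2d)}\quad(\nu<d).$$
The last exponent cannot be improved, even if only one weight is unknown.

**Theorem 3.3.** *Let $f$ be the Student location-scale kernel with $\nu<d$, let $\Theta=\{(0,1),(0,2)\}$, let $K$ be standard Gaussian, and let $\sigma_1=\sigma_0$. For every $\gamma>\nu/(2d)$ and every sequence of estimators $\check G_n$, there is a single law $P$ with a density such that*
$$\limsup_{n\to\infty}\ \Pr\big\{W_1(\check G_n,G_*)>n^{-\gamma}\big\}\ge\tfrac12 .$$

#### 3.2.2 Infinite $k_*$

Here $G_*$ need not even be discrete, and $a_n$ is deterministic.

**Theorem 3.4.** *(i) If $q_\theta\le F$ for all $\theta$, with $F$ and $\sqrt F$ integrable, then $E\mathcal R(\widehat G_n)\le C(a_n^{1/3}+n^{-1/2})$ uniformly in $P$.*

*(ii) Let $f(\cdot|\theta)$ be the Gaussian density with mean $\theta$ and identity covariance. Let $\Theta\subset\mathbb R^d$ be compact, $K$ standard Gaussian, and $a_n=O(n^{-c})$ for some $c>0$. Then, for every $P$ and $n\ge3$,*
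$$EW_1(\widehat G_n,G_*)\le C\,\frac{\log\log n}{\log n},$$
*where $C$ depends on $P$ only through a lower bound for $q$ on $[-1,1]^d$.*

Wu and Yang (2020) proved that $\log\log n/\log n$ is the minimax $W_1$ rate for well-specified univariate Gaussian location mixtures with an arbitrary mixing measure on a bounded interval. So the rate in (ii) cannot be improved in general. Algorithm 1 reaches it with the BIC threshold, even under misspecification.

## 4 A recentred minimum Hellinger distance estimator

We return to $f=f_0$ and $\sigma_0=\sigma_1=\sigma_n$. The bias $b_n$ arises because Algorithm 1 compares $\sqrt{\hat q}$ with $\sqrt{q_G}$, whereas its mean under the model is $\mu_G$. We therefore compare it with $\mu_G$. Matching a statistic to its mean under the model is the idea behind indirect inference (Gouriéroux, Monfort and Renault, 1993).

**Algorithm R.**

- Step 1: Compute $\widehat m_n$ by Algorithm 1.
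- Step 2: Take a measurable $\widetilde G_n$ that minimizes $\|\sqrt{\hat q}-\mu_G\|^2$ over $G\in\mathcal O_{\widehat m_n}$, up to $n^{-2}$.

**Theorem 4.1.** *Assume (B), (T), (A.1) and (A.2).*

*(i) If the data have density $p$, then with probability tending to one $\widehat m_n=k_0$ and $\widetilde G_n=G_{\tilde t_n}$, where*
$$\tilde t_n=I_\sigma^{-1}S_n+o_p(n^{-1/2}).$$
*Thus $W_1(\widetilde G_n,G_0)=O_p(n^{-1/2})$. If $\sigma_n\to0$, then $\sqrt n\,\tilde t_n$ converges in law to $N(0,I_0^{-1})$.*

*(ii) Suppose instead that the data have any law $P=P^{(n)}$ such that $\delta_n:=h(P^{(n)},p)$ satisfies $\delta_n/a_n\to0$ in probability. Then $\Pr(\widehat m_n=k_0)\to1$ and*
$$W_1(\widetilde G_n,G_0)=O_p(n^{-1/2}+\delta_n).$$

**Remarks.**

(i) The theorem needs no second derivatives, moments or compactness, and $n\sigma_n^d$ may diverge arbitrarily slowly. It covers all the mixtures in Corollary 3.1.

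(ii) With the order fixed at one, the same proof applies to any parametric family satisfying (A.1) and (A.2).

## 5 Summaries and discussions

The bandwidth and the tails limit the rate of Algorithm 1 through the mean of $\sqrt{\hat q}$. In a well-specified model this mean is known as a function of $G$, so the loss can be removed. Under misspecification a loss can be unavoidable. Our smoothness conditions are integral ones, so they are not formally nested with the uniform Lipschitz condition of HNR.

The following points are not settled here.

- With a vanishing bandwidth, we do not prove that the BIC threshold selects $k_0$. However, the proofs of Theorems 3.1(ii) and 4.1(i) apply to any consistent order estimator.
- A logarithmic gap remains in the misspecified Student case $\nu=d$.
- We do not treat vanishing bandwidths under misspecification, or for the Woo–Sriram choice $\sigma_1=0$.
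- In practice $\mu_G$ would be computed by simulation. We have not analysed the simulation error.

## 6 Proofs of key results

### PROOF OF LEMMA 2.1

Put $Y_i(x)=K_{\sigma_0}(x-X_i)$, $\hat q_i=\hat q-Y_i/n$ and $w_i=1/(\sqrt{\hat q}+\sqrt{\hat q_i})$, with $w_i=0$ where $\hat q=0$. Then
$$\sqrt{\hat q}-\sqrt{\hat q_i}=\frac{Y_iw_i}n\le\sqrt{\lambda_n},\qquad\frac1n\sum_iY_iw_i^2\le1,\qquad\int Y_i=1.\tag{1}$$
We use the Efron–Stein inequality in the form $\operatorname{Var}Z\le\sum_iE(Z-Z_i)^2$, where each $Z_i$ is a function of the observations other than $X_i$.

(a) The first claim is Jensen's inequality, and the identity follows by expanding the square. Where $q>0$, we also have $e_n\le\operatorname{Var}(\hat q)/q\le\lambda_n$.

(b) Let $\|g\|=1$ and $Z=\sqrt n\langle g,\sqrt{\hat q}-\mu_P\rangle$. Define $Z_i$ in the same way with $\hat q_i$. By Cauchy–Schwarz and (1),
$$\sum_i(Z-Z_i)^2=\frac1n\sum_i\Big(\int gw_iY_i\Big)^2\le\int g^2\,\frac1n\sum_iY_iw_i^2\le1.$$
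Hence $EZ^2\le1$. Applying Efron–Stein to $|Z|^j$ gives
$$EZ^{2j}\le(E|Z|^j)^2+j^2E(|Z|+1)^{2j-2},$$
and (b) follows by induction.

(c) Where $q>0$, put $\rho=E[Y_1(w_1-1/(2\sqrt q))^2]$. By symmetry and (1), $EY_1w_1^2\le1$, so $\rho\le5/4$. Also
$$\Big|w_i-\frac1{2\sqrt q}\Big|\le w_i\,\frac{2|\sqrt{\hat q}-\sqrt q|+\sqrt{\lambda_n}}{2\sqrt q}\qquad\text{where }Y_i>0.$$
Square, multiply by $Y_i$, average over $i$, and use (1) and (a). This gives $\rho\le9\lambda_n/(4q)$. Therefore
$$\rho\le\tfrac94\min(1,\lambda_n/q).\tag{2}$$
Replacing $\hat q$ by $\hat q_i$ changes the integral in (c) by $n^{-1}\int gY_i(w_i-1/(2\sqrt q))$. Efron–Stein and Cauchy–Schwarz bound its variance by $n^{-1}\int_{q>0}g^2\rho$.

(d) For $0<\alpha<1$, let $P_\alpha=(1-\alpha)P+\alpha P'$, $q_\alpha=P_\alpha*K_{\sigma_0}$ and $\chi=d(P'-P)/dP_\alpha$. The function $\alpha\mapsto\mu_{P_\alpha}(x)$ is a polynomial. Since $E_\alpha\chi(X_1)=0$,
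$$\partial_\alpha\mu_{P_\alpha}=nE_\alpha\big[(\sqrt{\hat q}-\sqrt{\hat q_1})\chi(X_1)\big]=E_\alpha[Y_1w_1\chi(X_1)],\qquad\partial_\alpha\sqrt{q_\alpha}=\frac{E_\alpha[Y_1\chi(X_1)]}{2\sqrt{q_\alpha}}.$$
The inequality $(\sqrt a+\sqrt b)^2\le\{(1-\alpha)a+\alpha b\}/\{\alpha(1-\alpha)\}$ gives $E_\alpha[Y_1\chi(X_1)^2]\le u/\{\alpha(1-\alpha)\}$. By Cauchy–Schwarz, (1) and (2),
$$|\partial_\alpha\mu_{P_\alpha}|^2\le\frac u{\alpha(1-\alpha)},\qquad|\partial_\alpha(\mu_{P_\alpha}-\sqrt{q_\alpha})|^2\le\frac{9\lambda_n}{4\min(q,q')}\cdot\frac u{\alpha(1-\alpha)}.$$
Take square roots and integrate, using $\int_0^1\{\alpha(1-\alpha)\}^{-1/2}d\alpha=\pi$. Finally, $\int u=2h^2(P,P')$. ∎

The next lemma is proved in Appendix B.

**Lemma 6.1.** *Assume (B) and (A.2), and let the data have density $p$.*

*(a) $g_{\sigma_n}\to g_\sigma$ in $L^2$.*

*(b) If $t_n\to0$, then $\|\mu_{G_{t_n}}-\mu_{G_0}-t_n^\top g_\sigma\|=o(|t_n|)$.*

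*(c) For both $g=g_{\sigma_n}$ and $g=g_\sigma$, we have $4\langle g,\sqrt{\hat q}-\mu_{G_0}\rangle=S_n+o_p(n^{-1/2})$.*

*(d) $I_\sigma$ is nonsingular, and $\sqrt nS_n$ has a centred nondegenerate normal limit.*

### PROOF OF THEOREM 3.1

**Step 1: consistency.** For every $\delta>0$,
$$\liminf_n\ \inf\{h(q_G,q_{G_0}):G\in\mathcal O_{k_0},\ W_1(G,G_0)\ge\delta\}>0.\tag{3}$$
Otherwise, along a subsequence, there are such measures $H_n$ with $p_{H_n,f_0}*K_{\sigma_n}\to p*K_\sigma$ in $L^1$. The laws $K_{\sigma_n}$ are tight, so the laws $p_{H_n,f_0}$ are tight. Any weak limit $Q$ satisfies $Q*K_\sigma=p*K_\sigma$, and taking Fourier transforms gives $Q=p$. This contradicts (A.1).

On the event $h(\hat q,q_{G_0})\le a_n$ we have $D_{k_0}\le a_n$, and so $\widehat m_n\le k_0$. On the same event, Lemma 2.2 with $H=G_0$ and $F=\sum_iq_{\theta_i^0}$ gives
$$h^2(q_{\widehat G_n},\hat q)\le a_n^2+2(k_0a_n)^{1/3}+n^{-2}.$$
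By (T) and (3), $W_1(\widehat G_n,G_0)\to0$. A measure close enough to $G_0$ has at least $k_0$ support points, so (i) follows.

**Step 2: a quadratic expansion.** Put $r_t=\sqrt{q_{G_t}}$. Let dots denote derivatives in $t$, and abbreviate $q_{G_t}$ and $p_{G_t,f_0}$ to $q_t$ and $p_t$. For small $t$,
$$\|\ddot r_t\|^2\lesssim\int\Big(\frac{|\ddot q_t|^2}{q_t}+\frac{|\dot q_t|^4}{q_t^3}\Big)\le\int\Big(\frac{|\ddot p_t|^2}{p_t}+\frac{|\dot p_t|^4}{p_t^3}\Big)\le C.$$
The second inequality is Hölder's inequality inside the convolution. The third follows from (A.3), because the weights stay bounded below. Thus $\|r_t-r_0-t^\top g_{\sigma_n}\|\le C|t|^2$, uniformly in $n$.

Let $\zeta=\sqrt{\hat q}-\sqrt q$, so that $\|\zeta\|=o_p(1)$. For any random $t=o_p(1)$, Lemma 6.1(a) gives
$$M(t):=\|\sqrt{\hat q}-r_t\|^2-\|\zeta\|^2=\tfrac14t^\top I_\sigma t-2t^\top\langle g_{\sigma_n},\zeta\rangle+o_p(1)|t|^2.$$
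The quadratic part is minimized at $t_n^*=4I_\sigma^{-1}\langle g_{\sigma_n},\zeta\rangle=o_p(1)$. From $M(\hat t_n)\le M(t_n^*)+2n^{-2}$ we obtain
$$|\hat t_n-t_n^*|^2\le o_p(1)(|\hat t_n|^2+|t_n^*|^2)+Cn^{-2}.$$
Hence $\hat t_n=t_n^*+o_p(1)|t_n^*|+O_p(1/n)$.

**Step 3: the leading term.** By Lemmas 6.1(c) and 2.1(a),
$$4\langle g_{\sigma_n},\zeta\rangle=4\langle g_{\sigma_n},\sqrt{\hat q}-\mu_P\rangle-4\langle g_{\sigma_n},\sqrt q-\mu_P\rangle=S_n-b_n+o_p(n^{-1/2}).$$
This proves the expansion. Every subsequence has a further subsequence along which $\sqrt n\,b_n$ either converges or tends to infinity in norm. In both cases Lemma 6.1(d) gives $|\hat t_n|\asymp_p n^{-1/2}+|b_n|$. The same dichotomy gives the last assertion. ∎

### PROOF OF THEOREM 4.1

Steps 1 and 2 treat both parts, with $\delta_n=0$ in (i).

**Step 1: consistency.** We have $h(\hat q,q_{G_0})\le h(\hat q,q)+\delta_n=o_p(a_n)$. Step 1 of the preceding proof therefore gives $\Pr(\widehat m_n=k_0)\to1$. By Lemma 2.1(d),
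$$\|\sqrt{\hat q}-\mu_{G_0}\|\le\|\sqrt{\hat q}-\sqrt q\|+E\|\sqrt{\hat q}-\sqrt q\|+\pi\sqrt2\,\delta_n=o_p(1).$$
Hence $\|\sqrt{\hat q}-\mu_{\widetilde G_n}\|=o_p(1)$. Since $\mu_G\le\sqrt{q_G}$, every $G$ satisfies
$$h^2(q_G,\hat q)\le1-\langle\mu_G,\sqrt{\hat q}\rangle\le\|\sqrt{\hat q}-\mu_G\|.$$
Now (3) gives $\tilde t_n=o_p(1)$.

**Step 2: the rate.** Put $v_t=\mu_{G_t}-\mu_{G_0}$ and $Z_n(g)=\sqrt n\langle g,\sqrt{\hat q}-\mu_P\rangle$. On a fixed neighbourhood of $0$ and for all large $n$,
$$\|v_t-v_{t'}\|\le C|t-t'|,\qquad\|v_t\|\ge c|t|.$$
The first bound follows from Lemma 2.1(d). The second follows by contradiction from Lemma 6.1(b) and (d).

We use a chaining bound (van der Vaart and Wellner, 1996, Corollary 2.2.5). Suppose the increments of a separable process are bounded in $L^r$ by a semimetric with packing numbers $N(\epsilon)$ and diameter $D$. Then its expected oscillation is at most $C_r\int_0^DN(\epsilon)^{1/r}d\epsilon$.

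Let $t\mapsto y_t\in L^2$ be $C$-Lipschitz on $\{|t|\le\rho\}$, with $y_0=0$. For the semimetric $\|y_t-y_{t'}\|$ we have $N(\epsilon)\lesssim(\rho/\epsilon)^\ell$. Taking $r=2\ell$ and using Lemma 2.1(b), we get
$$E\sup_{|t|\le\rho}|Z_n(y_t)|\lesssim\Big(\rho\sup_{|t|\le\rho}\|y_t\|\Big)^{1/2}.\tag{4}$$

The criterion of Algorithm R, minus its value at $0$, is
$$\widetilde M(t)=\|v_t\|^2-2n^{-1/2}Z_n(v_t)-2\langle v_t,\mu_P-\mu_{G_0}\rangle.$$
Its last term is $O(|t|\delta_n)$, and $\widetilde M(\tilde t_n)\le n^{-2}$. Let $A$ be large and $\rho\ge A(n^{-1/2}+\delta_n)$. If $\rho/2<|\tilde t_n|\le\rho$, then $\sup_{|t|\le\rho}|Z_n(v_t)|\ge c\sqrt n\rho^2$. By (4), this has probability at most $C/(\sqrt n\rho)$. Summing over dyadic $\rho$ within the fixed neighbourhood gives $C/A$. This proves (ii) and the rate in (i).

**Step 3: the expansion.** Let $\delta_n=0$. Apply (4) with $y_t=v_t-t^\top g_\sigma$ and $\rho=An^{-1/2}$. By Lemma 6.1(b), $\sup\|y_t\|=o(\rho)$. With Lemma 6.1(c), this gives
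$$\widetilde M(t)=\tfrac14t^\top I_\sigma t-\tfrac12t^\top S_n+o_p(1/n)$$
uniformly over $|t|\le An^{-1/2}$, for each $A$. The quadratic part is minimized at $I_\sigma^{-1}S_n$. Both this point and $\tilde t_n$ are $O_p(n^{-1/2})$, so comparing $\widetilde M$ at the two points proves (i). ∎

### PROOF OF THEOREM 3.2

**Step 1: two relations valid for any $k_*$.** For $a,b\ge0$,
$$2\sqrt{\frac{a+b}2}-\sqrt a-\sqrt b=\frac{(\sqrt a-\sqrt b)^2}{\sqrt{2(a+b)}+\sqrt a+\sqrt b}\ge\frac{(a-b)^2}{6(a+b)^{3/2}}.$$
Take $a=q_G$ and $b=q_*$, and integrate against $\sqrt q$. Since $(G+G_*)/2$ fits no better than $G_*$, we obtain a variant of HNR's weighted Hellinger bound:
$$\mathcal R(G)\ge\frac16\int\frac{(q_G-q_*)^2}{(q_G+q_*)^{3/2}}\sqrt q.\tag{5}$$
We also have the identity
$$\mathcal R(G)=h^2(q_G,\hat q)-h^2(q_*,\hat q)+\langle\sqrt{q_G}-\sqrt{q_*},\sqrt{\hat q}-\sqrt q\rangle.\tag{6}$$

**Step 2: consistency.** Both $D_{k_*}$ and $D_{k_*+1}$ lie within $h(\hat q,q)$ of $h(q_*,q)$. So (T) gives $\widehat m_n\le k_*$ with probability tending to one, or eventually almost surely.

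Under the alternative hypothesis of the theorem, (6) and $\mathcal R\ge0$ give
$$D_{k_*}^2-D_{k_*+1}^2\le\int\sqrt F\,|\sqrt{\hat q}-\sqrt q|=O_p(n^{-1/2}),$$
because $e_n\le\lambda_n$. As $D_{k_*}\to h(q_*,q)>0$, we again get $\Pr(\widehat m_n\le k_*)\to1$.

Lemma 2.2 and (6) give $\mathcal R(\widehat G_n)\le2(k_*a_n)^{1/3}+n^{-2}+2h(\hat q,q)\to0$. Suppose $H_j\in\mathcal O_{k_*}$ and $\mathcal R(H_j)\to0$. Since $q>0$, (5) shows that every subsequence has a further subsequence with $q_{H_j}\to q_*$ almost everywhere, and hence in $L^1$ by Scheffé's lemma. The argument for (3) then gives $W_1(H_j,G_*)\to0$. Thus $\widehat G_n\to G_*$ and $\widehat m_n\to k_*$.

**Step 3: the rate.** Use local coordinates $G_{*,t}$ around $G_*$. If $t_j\to0$ and $t_j/|t_j|\to v$, then $(q_{G_{*,t_j}}-q_*)/|t_j|$ converges almost everywhere to a function that is nonzero by (N.1). Fatou's lemma in (5) therefore shows that $\mathcal R(G_{*,t})\ge c|t|^2$ for small admissible $t$.

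By (N.2) and the triangle inequality in $\mathbb R^{k_*}$, we have $|\sqrt{q_{G_{*,t}}}-\sqrt{q_*}|\le C|t|J$. Hence (6) gives
$$c|\hat t_n|^2\le n^{-2}+C|\hat t_n|T_n,\qquad T_n=\int J\,|\sqrt{\hat q}-\sqrt q|.$$
Finally, $ET_n\le\sqrt{\lambda_n}\int_{|x|\le R}J+\sqrt2(\int_{|x|>R}J^2)^{1/2}$ for every $R$. Since $\varepsilon_n\gtrsim n^{-1/2}$, it follows that $|\hat t_n|=O_p(\varepsilon_n)$. ∎

## Appendix A

### PROOF OF COROLLARY 3.1

**Step 1: the conditions.** Direct differentiation gives (A.3), and with it the smoothness in (A.2).

Consider a linear relation among finitely many distinct components and their first derivatives. In the Gaussian case it has the form $\sum_iA_ie^{-Q_i}=0$, with $Q_i=|x-\xi_i|^2/(2\tau_i^2)$. In the Student case it has the form $\sum_iA_iQ_i^{-1-(\nu+d)/2}=0$, with $Q_i=\nu\tau_i^2+|x-\xi_i|^2$. In both cases $A_i$ is a real polynomial of degree at most two, which is zero only if all coefficients of the $i$th component are zero.

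Restrict the relation to a generic line. In the Gaussian case, comparing growth at infinity gives $A_i=0$ on the line. In the Student case the $Q_i$ have distinct nonreal roots. Continuing analytically towards a root of $Q_i$ shows that $A_i$ has a double zero there, and also at its conjugate. So again $A_i=0$. This proves identifiability and nonsingularity of the Fisher information.

For (A.1), pass to a subsequence along which the weights converge. A component with positive limiting weight is tight, and its weak limits are dominated by a multiple of $p$. So its location stays bounded and its scale stays away from $0$ and $\infty$. Along a further subsequence these atoms converge, and identifiability shows that the limit is $G_0$. All $k_0$ limiting weights are therefore positive, and the convergence holds in $W_1$.

**Step 2: a lower bound for $e_n$.** Fix $x$, and put $Y=\hat q-q$ and $V=EY^2\le\lambda_nq$. Then $EY^4\le3V^2+\lambda_n^2V$. Cauchy–Schwarz and Hölder's inequality give
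$$4qe_n\ge(E|Y|)^2\ge\frac{V^3}{EY^4}\ge\frac{V^2}{3V+\lambda_n^2}.$$
For Gaussian $K$, we have $V=2^{-d/2}\lambda_n\,p*K_{\sigma_n/\sqrt2}-q^2/n$. Also $1/n\lesssim\lambda_n$, and $q(x)\to0$ as $|x|\to\infty$, uniformly in $n$. So for each $c_0>0$ there are $R$ and $c$ such that
$$e_n(x)\ge c\lambda_n\quad\text{if }|x|\ge R,\quad q(x)\ge\lambda_n,\quad p*K_{\sigma_n/\sqrt2}(x)\ge c_0q(x).\tag{7}$$
Below, $v\in\mathbb R^\ell$ denotes the direction $\sum_i\tau_i\,\partial/\partial\tau_i$, which dilates all scales.

**Step 3: Gaussian kernels.** Let $L=\log(1/\lambda_n)$. The density $q$ is a Gaussian mixture with variances $\tau_i^2+\sigma_n^2$. Uniformly in $n$,
$$ce^{-C|x|^2}\le q\le Ce^{-c|x|^2},\qquad|s_{\sigma_n}|\le C(1+|x|^2),\qquad v^\top s_{\sigma_n}\ge c|x|^2-C,$$
and $p*K_{\sigma_n/\sqrt2}\ge q\exp\{-C\sigma_n^2(1+|x|^2)\}$. Lemma 2.1(a) gives $|b_n|\lesssim\lambda_nL^{1+d/2}$.

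If $\sigma_n^2L\le1$, then (7) applies on $R\le|x|\le c\sqrt L$. Enlarge $R$ so that $v^\top s_{\sigma_n}\ge c|x|^2/2$ outside the ball of radius $R$. That ball contributes $O(\lambda_n)$ to $b_n$, so $v^\top b_n\gtrsim\lambda_nL^{1+d/2}$.

If $\sigma_n^2L>1$, then $\sigma_n^{-2}<L\lesssim\log n$, and $\lambda_nL^{1+d/2}=o(n^{-1/2})$. In both cases $n^{-1/2}+|b_n|\asymp n^{-1/2}+\lambda_nL^{1+d/2}$.

**Step 4: Student kernels.** Both $q$ and $p*K_{\sigma_n/\sqrt2}$ are of order $(1+|x|)^{-d-\nu}$, uniformly in $n$. The score $s$ is bounded, so $|b_n|\lesssim\int\min(q,\lambda_n)\lesssim\lambda_n^{\nu/(\nu+d)}$.

Moreover $v^\top s(y)\to\nu$ as $|y|\to\infty$. A bounded set of $y$ contributes $o(q(x))$ to the convolution at $x$ as $|x|\to\infty$, uniformly in $n$. Hence $v^\top s_{\sigma_n}\ge\nu/2$ outside a fixed ball. Applying (7) on $R\le|x|\le c\lambda_n^{-1/(\nu+d)}$ gives $v^\top b_n\gtrsim\lambda_n^{\nu/(\nu+d)}$.

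Theorem 3.1 now gives both parts. ∎

### PROOF OF THEOREM 3.3

We use moment matching, as in lower bounds for properties of discrete distributions (Raskhodnikova et al., 2009).

**Step 1: the target.** Let $q_1,q_2$ be the two smoothed components, and put $r_w=\sqrt{(1-w)q_1+wq_2}$. The measure $G_*$ is determined by the maximizer $w(P)\in[0,1]$ of the strictly concave function $w\mapsto\langle r_w,\sqrt q\rangle$. On this $\Theta$, the distance $W_1$ is the difference of weights.

For $j=1,2$, we have $q_j(x)\sim cj^\nu|x|^{-d-\nu}$ at infinity. So $w\mapsto\dot r_w=(q_2-q_1)/(2r_w)$ is Lipschitz in $L^2$, and
$$|x|^{(d+\nu)/2}\dot r_w(x)\to c(w)\quad\text{as }|x|\to\infty,\tag{8}$$
uniformly in $w$, with $c(w)$ bounded away from $0$ and $\infty$.

At the equal-weight mixture, $\langle\dot r_0,\sqrt q\rangle>0>\langle\dot r_1,\sqrt q\rangle$. These inequalities persist on a total variation neighbourhood $\mathcal U$, on which therefore $\langle\dot r_{w(P)},\sqrt q\rangle=0$. For $P,P'\in\mathcal U$ it follows that
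$$|\langle\dot r_{w(P')},\sqrt q-\sqrt{q'}\rangle|=|\langle\dot r_{w(P')}-\dot r_{w(P)},\sqrt q\rangle|\le C|w(P)-w(P')|.\tag{9}$$

**Step 2: a prior.** Fix an integer $L\ge2$ with $\nu/(2d)+1/L<\gamma$. The map
$$u\mapsto\Big(\sum_i\sqrt{u_i},\ \sum_iu_i,\ \dots,\ \sum_iu_i^{L-1}\Big)$$
on $(0,\infty)^L$ has a nonsingular, generalized Vandermonde Jacobian at points with distinct coordinates. So there are probability vectors $u^0,u^1$ with equal power sums of orders $1,\dots,L-1$ and different sums of square roots.

For large $n$, choose points $x_{bi}$ ($b\le n$, $i\le L$) in a shell $R_n\le|x|\le2R_n$ with $R_n\asymp n^{1/d}\log n$. Take them at mutual distance at least $\log n$, with each block $\{x_{b1},\dots,x_{bL}\}$ of diameter at most $L\log n$. Let $U$ be the uniform density on the unit ball. Given a bit $z_n$ and permutations $\pi_1,\dots,\pi_n$ of $\{1,\dots,L\}$, define
$$Q_n=n^{-1-2/L}\sum_{b,i}u^{z_n}_{\pi_b(i)}\,U(\cdot-x_{bi}).$$
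Its mass is $n^{-2/L}$.

Fix a compactly supported density $P_c$ in the interior of $\mathcal U$, and put
$$P=\Big(1-\sum_{n\in\mathcal N}n^{-2/L}\Big)P_c+\sum_{n\in\mathcal N}Q_n.$$
The infinite set $\mathcal N$ is chosen so sparse that $P\in\mathcal U$ always, and that each $Q_n$ is supported at distance at least $\log n$ from the rest of $P$. Choose all bits and permutations independently and uniformly. In Steps 3 and 4, fix $n\in\mathcal N$ and condition on the choices at the other scales.

**Step 3: the bit cannot be recovered.** The probability that some block receives at least $L$ of the $n$ observations is at most $n\,(n\cdot n^{-1-2/L})^L=1/n$. Outside this event, average the likelihood over the permutations. It then depends on $u^{z_n}$ only through symmetric polynomials of degree less than $L$, which agree at $u^0$ and $u^1$. So the laws of the sample given $z_n=0$ and $z_n=1$ are within $1/n$ in total variation.

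**Step 4: the bit moves the target.** For nonnegative functions $\phi_j$,
$$\Big\|\sum_j\sqrt{\phi_j}-\Big(\sum_j\phi_j\Big)^{1/2}\Big\|^2\le\sum_{j\ne l}\langle\sqrt{\phi_j},\sqrt{\phi_l}\rangle.$$
Apply this to the Gaussian smoothings of $P-Q_n$ and of the $nL$ terms of $Q_n$. Before smoothing, their supports are at least $\log n-2$ apart. So the right side is $O(n^2e^{-c\log^2n})$, which is smaller than any power of $1/n$.

Let $\kappa=U*K_{\sigma_0}$. By (8), uniformly in $w$, $b$ and $i$,
$$\big\langle\dot r_w,\sqrt{\kappa(\cdot-x_{bi})}\big\rangle=(1+o(1))\,c(w)\,|x_{b1}|^{-(d+\nu)/2}\int\sqrt\kappa.$$
Let $P$ and $P'$ have different bits $z_n$ and arbitrary permutations at scale $n$. Since $\sum_i\sqrt{u_i^0}\ne\sum_i\sqrt{u_i^1}$, (9) gives
$$|w(P)-w(P')|\gtrsim n\cdot n^{-1/2-1/L}R_n^{-(d+\nu)/2}\asymp\frac{n^{-\nu/(2d)-1/L}}{(\log n)^{(d+\nu)/2}}.$$
Thus $|w(P)-w(P')|>2n^{-\gamma}$ for large $n$, and an estimate with error at most $n^{-\gamma}$ identifies $z_n$. By Step 3, the error probability in the theorem has prior mean at least $(1-1/n)/2$ for large $n\in\mathcal N$. By the reverse Fatou lemma, its limit superior has prior mean at least $1/2$. Some $P$ therefore has the stated property. ∎

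### PROOF OF THEOREM 3.4

(i) Lemma 2.2 with $H=G_*$, identity (6) and the bound $e_n\le\lambda_n$ give
$$E\mathcal R(\widehat G_n)\le2\Big(a_n\int F\Big)^{1/3}+n^{-2}+\sqrt{\lambda_n}\int\sqrt F.$$

(ii) A minimizer $G_*$ exists by compactness, and (i) applies. We pass from densities to moments and then to $W_1$, the last step following Wu and Yang (2020). Put $v=1+\sigma_1^2$, $B=[-1,1]^d$, and
$$d\zeta=e^{-|\theta|^2/(2v)}\,d(\widehat G_n-G_*),\qquad\Lambda(x)=\int e^{x^\top\theta/v}\,d\zeta(\theta).$$
Then $q_{\widehat G_n}-q_*$ is $\Lambda$ times a fixed Gaussian density. By (5), $\delta:=\|\Lambda\|_{L^2(B)}\le C\mathcal R(\widehat G_n)^{1/2}$. So $E\delta\le Cn^{-\beta}$ for some $\beta>0$.

For a polynomial of degree at most $N\ge1$, the absolute values of the coefficients sum to at most $C^N$ times its $L^2(B)$ norm. This follows by expanding in Legendre polynomials. The Taylor polynomial of $\Lambda$ of degree $2L$ is within $C^L/(2L)!$ of $\Lambda$ on $B$. Reading off its coefficients gives, for multi-indices $\alpha$ of order at most $L$,
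$$\Big|\int\theta^\alpha d\zeta\Big|\le C^LL!\,\{\delta+1/(2L)!\}\le C^L(L!\,\delta+1/L!).$$

Let $\phi$ be 1-Lipschitz with $\phi(0)=0$. By Jackson's theorem, $\phi(\theta)e^{|\theta|^2/(2v)}$ is uniformly within $C/L$ of a polynomial of degree at most $L$ on a cube containing $\Theta\cup B$. The absolute values of its coefficients sum to at most $C^L$. Kantorovich duality now gives
$$W_1(\widehat G_n,G_*)\le C/L+C^L(L!\,\delta+1/L!).$$
Take expectations with $L=\lfloor\beta\log n/(2\log\log n)\rfloor$. Then $C^LL!\le n^{\beta/2+o(1)}$, and the result follows. ∎

## Appendix B

### PROOF OF LEMMA 2.2

Let $G\in\mathcal O_m$, $0<t\le1$ and $y=2\sqrt{q_G}+\sqrt{tF}$. For $H$-almost every $\theta$,
$$\sqrt{(1-t)q_G+tq_\theta}-\sqrt{(1-t)q_G}\ge tq_\theta/y.$$
Average over $H$, and use $q_H/y\ge\sqrt{q_H}-y/4$ and $\sqrt{1-t}\ge1-t/2-t^2/2$. This gives
$$\int\sqrt{(1-t)q_G+tq_\theta}\,dH(\theta)\ge\sqrt{q_G}+t(\sqrt{q_H}-\sqrt{q_G})-\frac{t^2}2\sqrt{q_G}-\frac t4\sqrt{tF}.$$
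Take the inner product with $\sqrt{\hat q}$. The left side becomes at most $1-D_{m+1}^2$. Letting $h(q_G,\hat q)\to D_m$, we get
$$D_m^2-D_{m+1}^2\ge t\big(\Delta-t/2-\sqrt{tV}/4\big),\qquad\Delta:=D_m^2-h^2(q_H,\hat q).$$
Note that $\Delta\le1\le V$. If $\Delta>0$, the choice $t=\Delta^2/V$ makes the right side at least $\Delta^3/(4V)$. At $m=\widehat m_n$ the left side is at most $2a_n$. Hence $\Delta\le2(Va_n)^{1/3}$. ∎

### PROOF OF PROPOSITION 2.1

Let $\hat h=h(\hat q',\hat q'')$, and let $\mu',\mu''$ be the means of $\sqrt{\hat q'},\sqrt{\hat q''}$. Lemma 2.1(a) and the triangle inequality give $E\hat h^2\to0$. Since $\mu',\mu''\le\sqrt q$ and $h^2(\cdot,q)$ is convex,
$$E\hat h^2=1-\langle\mu',\mu''\rangle\ge\max\{Eh^2(\hat q',q),\,Eh^2(\hat q'',q)\}\ge Eh^2(\hat q,q).$$
Moreover,
$$E\hat h^2-\hat h^2=\langle\sqrt{\hat q''},\sqrt{\hat q'}-\mu'\rangle+\langle\mu',\sqrt{\hat q''}-\mu''\rangle,$$
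$$Eh^2(\hat q,q)-h^2(\hat q,q)=\langle\sqrt q,\sqrt{\hat q}-\mu_P\rangle.$$
Apply Lemma 2.1(b) with $j=4$ to the three inner products, conditioning on $\hat q''$ in the first. By Borel–Cantelli, each is almost surely $O(n^{-1/3})$. Thus $\hat h\to0$ and $h(\hat q,q)\le\hat h+O(n^{-1/6})$ almost surely, which gives (T). ∎

### PROOF OF LEMMA 6.1

We use two standard facts. First, if $\phi_n\to\phi$ in $L^1$, then $\phi_n*K_{\sigma_n}\to\phi*K_\sigma$ in $L^1$. Second, almost everywhere convergence implies $L^2$ convergence when the squares are dominated by an $L^1$-convergent sequence. It suffices to argue along subsequences, so we may assume that each $L^1$ limit below also holds almost everywhere. Put $\bar q=p*K_\sigma$.

(a) On $\{\bar q>0\}$, the first fact gives $g_{\sigma_n}\to g_\sigma$ almost everywhere. By Cauchy–Schwarz, $|g_{\sigma_n}|^2\le\frac14(|s|^2p)*K_{\sigma_n}$. This bound converges in $L^1$ to a function that vanishes on $\{\bar q=0\}$. The second fact applies.

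(b) We may assume $t_n/|t_n|\to v$. Put $p'=p_{G_{t_n},f_0}$, $q'=p'*K_{\sigma_n}$ and $u_n=(\sqrt{p'}-\sqrt p)^2*K_{\sigma_n}$. Differentiability in quadratic mean gives the $L^1$ limits
$$q,q'\to\bar q,\qquad\frac{q'-q}{|t_n|}\to(v^\top s\,p)*K_\sigma,\qquad\frac{u_n}{|t_n|^2}\to\tfrac14\{(v^\top s)^2p\}*K_\sigma.$$
On $\{\bar q>0\}$ we get $(\sqrt{q'}-\sqrt q)/|t_n|\to v^\top g_\sigma$. Since $\lambda_n\to0$, the last bound of Lemma 2.1(d) gives the same limit for $(\mu_{G_{t_n}}-\mu_{G_0})/|t_n|$. By the first bound, the square of this quotient is at most $\pi^2u_n/|t_n|^2$, which tends to zero on $\{\bar q=0\}$. The second fact completes the proof.

(c) Define $T_\sigma g(y)=\int(g/\sqrt{p*K_\sigma})(y+\sigma z)K(z)\,dz$. By Jensen's inequality, $T_\sigma$ is a contraction from $L^2$ to $L^2(P)$. We have $\psi_\sigma=2T_\sigma g_\sigma$ and $E\psi_\sigma(X_1)=\int sp=0$, and likewise for $\sigma_n$. So
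$$4\langle g_{\sigma_n},\sqrt{\hat q}-\mu_{G_0}\rangle-\frac1n\sum_i\psi_{\sigma_n}(X_i)$$
is centred. By Lemma 2.1(c), its second moment is at most $Cn^{-1}\int_{q>0}|g_{\sigma_n}|^2\min(1,\lambda_n/q)$. This is $o(1/n)$, by (a) and because $\lambda_n/q\to0$ on $\{\bar q>0\}$.

For bounded continuous $\phi$, we have $T_{\sigma_n}(\phi\sqrt q)=\int\phi(\cdot+\sigma_nz)K(z)\,dz$ almost everywhere under $P$. This converges boundedly to $T_\sigma(\phi\sqrt{\bar q})$. By the contraction property and (a),
$$\limsup_n\|\psi_{\sigma_n}-\psi_\sigma\|_{L^2(P)}\le4\|g_\sigma-\phi\sqrt{\bar q}\|,$$
and the right side can be made arbitrarily small. This proves (c) for $g_{\sigma_n}$. The claim for $g_\sigma$ follows from (a) and Lemma 2.1(b).

(d) If $v^\top I_\sigma v=0$, then $(v^\top s\,p)*K_\sigma=0$. Taking Fourier transforms gives $v^\top s\,p=0$, so $v=0$ by (A.2). Since $E[\psi_\sigma(X_1)s(X_1)^\top]=I_\sigma$, the covariance of $\psi_\sigma(X_1)$ is nonsingular as well. The central limit theorem finishes the proof. ∎
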